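\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfd}{\mathbf{d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Nonsingular correspondence scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14J40. Secondary: 13H05; 14B05; 14N05}
\keywords{Correspondence scroll; Veronese embedding; projective bundle;
regular local ring.}

\begin{document}
\begin{abstract}
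This paper gives a short proof of the theorem of Eisenbud and Sammartano that
characterizes the correspondences all of whose scrolls are nonsingular. The
proof rests on one binomial equation and one prime element.
\end{abstract}

\maketitle

\section{Introduction}
We will give a new proof of the nonsingularity criterion for
\emph{correspondence scrolls}. These schemes arose in the work of Eisenbud and
Schreyer on K3 carpets~\cite{EiSc}, and their general theory is due to Eisenbud
and Sammartano~\cite{EiSa}.

Start from a closed subscheme $Z\subseteq \P^{a_1}\times\cdots\times\P^{a_n}$,
with projections $\pi_i:Z\to\P^{a_i}$, and from positive integers
$\bfb=(b_1,\dots,b_n)$. Place the Veronese varieties $\nu_{b_i}(\P^{a_i})$ in
independent linear subspaces of one projective space. A point $q\in Z$ then
gives $n$ independent points $\nu_{b_i}\pi_i(q)$, and their span sweeps out the
scroll $C(Z;\bfb)$ as $q$ varies. The criterion \cite[Theorem~4.2]{EiSa} says
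that nonsingularity for a single $\bfb$ with all $b_i\geq2$ forces $Z$ to be
nonsingular and each $\pi_i$ to be an embedding, and that these conditions in
turn give nonsingularity for every $\bfb$. We prove it as Theorem~\ref{main},
over any field and with no assumption that $Z$ is reduced or irreducible.

The proof in \cite{EiSa} begins with a lemma identifying certain projections of
a scroll with linear sections. Sufficiency is then proved by induction on $n$.
For necessity, the tangent cone of the scroll is compared with the tangent cone
of $\pi_1(Z)$ and with a cone over the scroll of a fiber of $\pi_1$. A dimension
count shows that these cones are linear, and one concludes because a Veronese
variety with $b_i\geq 2$ contains no lines.

In this paper sufficiency is read off from an affine chart, and necessity comes
from the equation
\[
s^b=t^{b-1}r
\]
satisfied by the Veronese coordinates $t=x^b$, $s=x^{b-1}y$, $r=y^b$. At a
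suitable point of a nonsingular scroll, $t$ has nonzero differential and is
therefore prime. If $b\geq2$ it must divide $s$. So $y/x=s/t$ is a regular
function at that point, and this makes $y/x$ constant on the corresponding fiber
of $\pi_1$. No induction, tangent cones, dimension formulas or auxiliary scrolls
are needed.

We take from \cite{EiSa} the projective bundle $\Gamma$ of
Section~\ref{SectionBundles} and the idea of testing nonsingularity along
$\nu_{b_1}\pi_1(Z)$. Lemma~\ref{bundle} is a form of the well-known fact that a
direct sum of very ample line bundles is very ample, and we include its proof.
The divisibility argument is the classical reason why a quadric cone is not
factorial (cf.~\cite[Example~II.6.5.2]{Ha}). A related smoothness criterion,
which we do not use, concerns the ``drums'' built from two line bundles on a
complex manifold of Picard number two; see \cite[Lemma~4.4]{ORSW} and the
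account in \cite{BaFr}.

The scheme structure on $C(Z;\bfb)$ is the following.

\begin{definition}[Correspondence scroll \cite{EiSa}]\label{def}
Let $\Bbbk$ be a field and let $A=\Bbbk[x_{i,k}: 1\leq i\leq n,\ 0\leq k\leq a_i]$
be the Cox ring of $\P^{a_1}\times\cdots\times\P^{a_n}$. Let $I\subseteq A$ be
the saturated ideal of the closed subscheme $Z$, generated by the
multihomogeneous forms whose restriction to $Z$ is zero. For $\bfb\in\N_+^n$,
let $\P^N=\Proj S$ have one coordinate $z_{i,\alpha}$ for each $i$ and each
monomial $x_i^\alpha$ of degree $b_i$ in $x_{i,0},\dots,x_{i,a_i}$. The ideal of
$C(Z;\bfb)\subseteq\P^N$ is the kernel of the substitution
\[
S\to A/I,\qquad z_{i,\alpha}\mapsto x_i^\alpha .
\]
\end{definition}

The word ``nonsingular'' may be read throughout as ``regular'', or throughout as
``smooth over $\Bbbk$''. All images and fibers are scheme-theoretic.

\begin{example}[Cones]\label{cone}
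Let $Z=\{p\}\times\P^1\subset\P^1\times\P^1$, with $p$ a rational point. Then
$C(Z;\bfb)$ is the cone with vertex $\nu_{b_1}(p)$ over a rational normal curve
of degree $b_2$. It is a plane if $b_2=1$, and the quadric cone $s^2=tr$ if
$b_2=2$.
\end{example}

\begin{example}[A pinch point]\label{pinch}
Let $Z\subset \P^1\times\P^1$ be the graph of $v\mapsto v^2$, and let
$\bfb=(2,2)$. One affine chart of $C(Z;\bfb)$ is the singular surface
$\Spec\Bbbk[v^2,t,vt]$. Its coordinate functions $t$, $s=vt$, $r=v^2t$ again
satisfy $s^2=tr$. In characteristic $2$ both projections of $Z$ are bijective,
so the scheme structure of the fibers cannot be ignored.
\end{example}

\section{Scrolls as images of projective bundles}\label{SectionBundles}

Write $C=C(Z;\bfb)$ and $L_i=\pi_i^*\cO(b_i)$, and consider the
$\P^{n-1}$-bundle
\[
\Gamma=\Proj_Z\Sym(L_1\oplus\cdots\oplus L_n)\longrightarrow Z .
\]
The monomials $x_i^\alpha$ of degree $b_i$ generate $L_i$. Taken together for
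all $i$, they generate $\cO_\Gamma(1)$ and define a morphism
$\varphi:\Gamma\to\P^N$. The pullback map
\[
S\to\bigoplus_{m\geq0}H^0\big(\Gamma,\cO_\Gamma(m)\big)
=\bigoplus_{\bfd\in\N^n}H^0\big(Z,L_1^{d_1}\otimes\cdots\otimes L_n^{d_n}\big)
\]
substitutes $x_i^\alpha$ for $z_{i,\alpha}$ and restricts to $Z$. Its kernel is
the ideal of Definition~\ref{def}, so the image of $\varphi$ is $C$.

We will use $\varphi$ on the standard charts of $\P^N$. Fix a coordinate
$z=z_{i,\beta}$, and let $U\subseteq Z$ be the open set where
$x_i^\beta\neq0$. The section $x_i^\beta$ trivializes $L_i$ on $U$, and setting
it equal to $1$ gives
\begin{equation}\label{chart}
\begin{gathered}
\varphi^{-1}\{z\neq0\}=\Spec_U\Sym\Big(\bigoplus_{j\neq i}L_j|_U\Big),\\
\varphi^*(z_{j,\alpha}/z)=
\begin{cases}
x_i^\alpha/x_i^\beta\in H^0(U,\cO_U)&\text{if } j=i,\\
x_j^\alpha\in H^0(U,L_j)&\text{if } j\neq i.
\end{cases}
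\end{gathered}
\end{equation}

\begin{lemma}\label{bundle}
If every $\pi_i$ is a closed immersion, then $\varphi:\Gamma\to C$ is an
isomorphism.
\end{lemma}

\begin{proof}
In \eqref{chart}, the scheme $U$ is closed in the affine open set
$\{x_i^\beta\neq0\}$ of $\P^{a_i}$. So $U$ is affine, and the ratios
$x_i^\alpha/x_i^\beta$ generate its coordinate ring. As $U$ is affine, the
generators $x_j^\alpha$ of the sheaf $L_j$ generate the module $H^0(U,L_j)$.
Hence $\varphi^{-1}\{z\neq0\}$ is affine, with coordinate ring generated by the
functions $\varphi^*(z_{j,\alpha}/z)$. This holds for every coordinate $z$, so
$\varphi:\Gamma\to\P^N$ is a closed immersion.
\end{proof}

\section{Nonsingularity}

In Examples~\ref{cone} and~\ref{pinch}, a nontrivial fiber of a projection
produces a point of $C$ at which $t$ divides $s^2$ but not $s$. The next lemma
shows that every nontrivial fiber is detected in a similar way.

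We use two standard facts. First, a regular local ring $(R,\mm)$ is a domain,
and for $t\in\mm\setminus\mm^2$ the ring $R/(t)$ is again regular, so that $t$
is a prime element \cite[Theorems~14.2 and~14.3]{Ma}. Second, a projective
morphism $\pi:X\to Y$ of noetherian schemes is a closed immersion if its fiber
over each $p\in Y$ is empty or equal to $\Spec\kappa(p)$. Indeed, a projective
morphism with finite fibers is finite \cite[Exercise~III.11.2]{Ha}, and then
$\cO_Y\to\pi_*\cO_X$ is onto by Nakayama's lemma.

\begin{lemma}\label{fibers}
If $C$ is nonsingular and $b_j\geq2$ for all $j$, then every $\pi_i$ is a closed
immersion.
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. Let $p\in\pi_1(Z)$ be a point, $K$ its residue
field, and $F=\pi_1^{-1}(p)\subseteq\prod_{j\geq2}\P^{a_j}_K$ its fiber. We must
show that $F=\Spec K$. For this it suffices to fix $j\geq2$ and show that
$F\to\P^{a_j}_K$ factors through a $K$-rational point.

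Regard $p$ as a point of $\P^N$ by means of $\nu_{b_1}$, and choose
$z=z_{1,\beta}$ not vanishing at $p$. In the chart \eqref{chart}, $\varphi$ maps
the zero section over $F$ to $p$; in particular $p\in C$. For a function $f$ on
$C\cap\{z\neq0\}$, restrict the homogeneous components of $\varphi^*f$ to $F$.
The constant term is $f(p)\in K$. Let $\delta(f)$ be the term in $H^0(F,L_j)$.
Then
\[
\delta(fg)=f(p)\,\delta(g)+g(p)\,\delta(f),
\qquad
\delta(z_{j,\alpha}/z)=x_j^\alpha|_F .
\]
By the quotient rule, $\delta$ extends to a derivation from the local ring
$(\cO_{C,p},\mm)$ to the $K$-vector space $H^0(F,L_j)$, and $\delta(\mm^2)=0$.

Set $b=b_j$. Among the variables $x_{j,0},\dots,x_{j,a_j}$, fix one, $x$, that is
nonzero at some point of $F$, and let $y$ be arbitrary. Let $t,s,r\in\mm$ be the
functions $z_{j,\alpha}/z$ belonging to the monomials $x^b,\ x^{b-1}y,\ y^b$.
They satisfy
\[
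s^b=t^{b-1}r .
\]
Since $\delta(t)=x^b|_F\neq0$, we have $t\notin\mm^2$, so $t$ is prime. As
$b\geq2$, it divides $s$. Write $s=ut$; cancelling $t^{b-1}$ gives $r=u^bt$.
Applying $\delta$ to these two equations, with $\lambda=u(p)\in K$, we obtain
\[
x^{b-1}y=\lambda x^b
\qquad\text{and}\qquad
y^b=\lambda^bx^b
\qquad\text{on } F.
\]
By the second equation, a zero of $x$ on $F$ would be a zero of every variable
$y$, which is impossible. We may therefore divide the first equation by $x^b$.
Thus each ratio $y/x$ is equal, on the scheme $F$, to a constant of $K$, which
is what we had to show.
\end{proof}

\begin{thm}[Eisenbud--Sammartano]\label{main}
For a closed subscheme $Z\subseteq\P^{a_1}\times\cdots\times\P^{a_n}$, these
statements are equivalent:
\begin{enumerate}
\item every $\bfb\in\N_+^n$ gives a nonsingular scroll $C(Z;\bfb)$;
\item some $\bfb$ with $b_1,\dots,b_n\geq2$ gives a nonsingular scroll
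$C(Z;\bfb)$;
\item $Z$ is nonsingular, and each $\pi_i$ maps $Z$ isomorphically onto its
image in $\P^{a_i}$.
\end{enumerate}
\end{thm}

\begin{proof}
The condition on $\pi_i$ in (3) says that it is a closed immersion. Being a
$\P^{n-1}$-bundle over $Z$, the scheme $\Gamma$ is nonsingular if and only if
$Z$ is.

{\bf 3) $\Rightarrow$ 1)}
For every $\bfb$, Lemma~\ref{bundle} gives $C\cong\Gamma$, which is nonsingular.

{\bf 1) $\Rightarrow$ 2)}
Take $\bfb=(2,\dots,2)$.

{\bf 2) $\Rightarrow$ 3)}
The $\pi_i$ are closed immersions by Lemma~\ref{fibers}. Then $\Gamma\cong C$ by
Lemma~\ref{bundle}, so $\Gamma$ is nonsingular, and hence so is $Z$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{fibers} uses only that $\cO_{C,p}$ is a domain in which
$t$ is prime. An element of $\mm\setminus\mm^2$ is irreducible, so unique
factorization is enough. Consequently, if all $b_i\geq2$ and $C(Z;\bfb)$ is
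merely locally factorial, the $\pi_i$ are still closed immersions and
$C(Z;\bfb)$ is a $\P^{n-1}$-bundle over $Z$.
\end{remark}

\end{document}
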